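\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\vc{\mathrm{VC}}
\def\lcs{\mathrm{LCS}}
\def\ucs{\mathrm{UCS}}
\def\pcs{\mathrm{PCS}}
\def\F{\mathcal F}
\def\R{\mathbb R}

\begin{document}

\title{Proper Compression Schemes Exceeding\\ Twice the VC-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a labeled compression scheme may need more than twice as many examples as the VC-dimension if it has to reconstruct a member of the family.
For every $d\ge4$ we give a finite family of VC-dimension $d$ whose proper schemes all have size at least $2d+\lfloor\log_2 d\rfloor-3$.
A second construction needs $2d-1$ examples even with any prescribed amount of side information, although it has an improper unlabeled scheme of size $d$.
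The bound $2d-1$ is sharp for families defined by hyperplanes in $\R^d$.
\end{abstract}

\section{Introduction}

Many learning algorithms output a hypothesis that is determined by a few of the examples they have seen.
We study how many examples are needed when the hypothesis must come from the family that is being learned.

Let $\F$ be a nonempty family of functions from a finite set $B$ to $\{0,1\}$.
A \emph{sample} of $\F$ is a restriction $f|_S$ with $f\in\F$ and $S\subseteq B$, and its \emph{examples} are the pairs $(x,f(x))$ with $x\in S$.
We write $[k]=\{1,\dots,k\}$, and all logarithms are binary.

\begin{defi}[Littlestone and Warmuth \cite{LW}]
A \emph{(labeled) compression scheme} for $\F$ with $s$ bits of \emph{side information} consists of a set $\Sigma$ with $|\Sigma|\le2^s$ and two maps $\alpha,\beta$ with the following properties.
\begin{itemize}
\item For a sample of $\F$, the map $\alpha$ selects some of its examples and an element of $\Sigma$.
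\item From these alone, $\beta$ produces a function $B\to\{0,1\}$ that extends the whole sample.
\end{itemize}
The \emph{size} of the scheme is the largest number of examples that $\alpha$ keeps.
The scheme is \emph{proper} if every output of $\beta$ belongs to $\F$.
\end{defi}

We write $\pcs_s(\F)$ for the least size of a proper scheme with $s$ bits of side information, and we put $\pcs(\F)=\pcs_0(\F)$.
The least size of an arbitrary scheme without side information is $\lcs(\F)$.
If in addition $\beta$ is told only the kept points and not their labels, the scheme is \emph{unlabeled}, and the least size is $\ucs(\F)$.

\begin{defi}[Vapnik and Chervonenkis \cite{VC}]
A set $Y\subseteq B$ is \emph{shattered} by $\F$ if all $2^{|Y|}$ functions $Y\to\{0,1\}$ are samples of $\F$.
The maximum size of a shattered set is the \emph{VC-dimension} $\vc(\F)$.
\end{defi}

Let $d=\vc(\F)$.
The sample compression conjecture \cite{FW,W} asks for a scheme of size $O(d)$, and in its sharp form for one of size $d$.
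Moran and Yehudayoff \cite{MY} gave a scheme of size $2^{O(d)}$ with side information, and Cai et al.\ \cite{Cai} have recently reduced this to $O(d^2\log^2d)$.
Both schemes output majority votes and are not proper.
Chernikov \cite{Ch} proved that proper schemes exist with $2^{O(d)}$ examples and bits.

The sharp bound $d$ is known for maximum families \cite{FW,CCMW}, for extremal families \cite{MW} and for complexes of oriented matroids \cite{CKP}.
In each of these cases it is attained by a proper scheme.
Lower bounds above $d$ are scarce.
P\'alv\"olgyi and Tardos \cite{PT} found a family with $\vc=2$ and $\ucs=3$, refuting a conjecture of Kuzmin and Warmuth \cite{KW}, and asked how large such a gap can be.
Lower bounds are also known for the special schemes that come from an ordering of the hypotheses \cite{DKSZ}.
As noted in \cite{Cai}, no family is known to need more than $d$ labeled examples.
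We are not aware of an earlier linear gap for finite families even when the scheme is required to be proper.

We show that for proper labeled schemes the sharp bound fails by a factor of at least two.
In Section~\ref{sec:H} we construct families $H_d$ with
\[
\vc(H_d)=d\qquad\text{and}\qquad\pcs(H_d)\ge2d+\lfloor\log d\rfloor-3,
\]
which is more than $2d$ for $d\ge16$.
In Section~\ref{sec:N} we show that side information cannot restore the sharp bound.
For every $d\ge2$ and every $s$, however large, we find a finite family $\F$ with
\[
\vc(\F)=\ucs(\F)=d\qquad\text{and}\qquad\pcs_s(\F)=2d-1.
\]
This family is defined by axis-parallel hyperplanes in $\R^d$.
In Section~\ref{sec:upper} we prove that $2d-1$ examples and $O(d\log d)$ bits suffice for every family defined by hyperplanes in $\R^d$.
We also determine, for our second construction, how much side information replaces an example.

Our results do not settle the sample compression conjecture.
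The lower bounds are linear in $d$, and both of them use properness in an essential way.

\section{Lower bound for $H_d$}\label{sec:H}

The construction combines two tasks, each of which needs about $d$ examples and has VC-dimension about $d$.
One is to name the rows of a table, and the other is to find the only element missed by some disjoint sets.
We connect them so that the numbers of examples add up, but the VC-dimensions do not.
The connection is modeled on replicated secret sharing \cite{ISN}.

Fix $d\ge4$ and put
\[
b=2^d-2,\qquad k=d+\lfloor\log d\rfloor-2,\qquad
\varepsilon=1-\frac{d\,2^d}{(d+1)b}.
\]
Then $k\ge d$, and $\varepsilon>0$ because $2(d+1)<2^d$.
Fix an integer $L>2^{k+d}/\varepsilon$ and a set $A$ with $kb+1$ elements.

A \emph{block} is a $b$-element subset of $A$, and a \emph{packing} is a sequence of $k$ pairwise disjoint blocks.
A packing leaves exactly one element of $A$ uncovered, which we call its \emph{hole}.
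Let $\Pi$ be the set of packings.

A \emph{table} is a function $T:[d-1]\times\Pi\to[L]$, so it has $d-1$ rows and one column for each packing.
We denote its $i$th row by $T_i$.
For a block $x$, we denote by $T^x$ what is left of $T$ after deleting the columns of all packings that use $x$.
No packing uses two distinct intersecting blocks.
Therefore
\begin{equation}\label{eq:two}
\text{if $x\ne x'$ and $x\cap x'\ne\emptyset$, then $T^x$ and $T^{x'}$ together determine $T$.}
\end{equation}

The domain of $H_d$ consists of the \emph{row points} $(i,T_i)$ and the \emph{block points} $(x,T^x)$, for all $i\in[d-1]$, all blocks $x$ and all tables $T$.
For every $a\in A$ and every table $T$, the family $H_d$ has a function $f_{a,T}$.
It takes the value $1$ at the points
\[
(i,T_i)\quad\text{for }i\in[d-1],\qquad\text{and}\qquad(x,T^x)\quad\text{for the blocks }x\ni a,
\]
and it takes the value $0$ everywhere else.
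Different pairs $(a,T)$ give different functions.

\begin{prop}\label{prop:vcH}
$\vc(H_d)=d$.
\end{prop}
\begin{proof}
Let $Y$ be shattered, and choose $f_{a,T}$ that is constant $1$ on $Y$.
Then every row point of $Y$ has the form $(i,T_i)$, and every block point of $Y$ has the form $(x,T^x)$ with $a\in x$.
In particular, if $Y$ has at most one block point, then $|Y|\le d$.

Suppose that $Y$ has at least two block points.
Their blocks are distinct and contain $a$.
By \eqref{eq:two}, every function of $H_d$ that is $1$ at two of them has table $T$.
Such a function is $1$ at all row points of $Y$, so $Y$ has no row points.
Now fix $(x,T^x)\in Y$.
There are $2^{|Y|-1}-1$ patterns on $Y$ that are $1$ at this point and at some other point.
Each of them is the restriction of a function $f_{a',T}$ with $a'\in x$.
Hence $2^{|Y|-1}-1\le b=2^d-2$, and again $|Y|\le d$.

For the lower bound, take a table $T$, a packing $\pi$ and a block $x$ of $\pi$.
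By changing entries in column $\pi$, we can alter any chosen set of rows of $T$ without altering $T^x$.
We can also choose $a$ inside or outside $x$.
Thus the $d-1$ points $(i,T_i)$ and the point $(x,T^x)$ form a shattered set.
\end{proof}

\begin{thm}\label{thm:H}
$\pcs(H_d)\ge2d+\lfloor\log d\rfloor-3$ for every $d\ge4$.
\end{thm}
\begin{proof}
Choose a table $T$ and a packing $\pi=(x_1,\dots,x_k)$ uniformly and independently, and let $a$ be the hole of $\pi$.
Consider the sample $g$ given by
\[
g(i,T_i)=1\quad(i\in[d-1]),\qquad g(x_j,T^{x_j})=0\quad(j\in[k]).
\]
It has $k+d-1=2d+\lfloor\log d\rfloor-3$ examples, which we list in the order above.
If a function of $H_d$ extends $g$, then the row points force its table to be $T$, and the block points then force its element to be $a$.
So $f_{a,T}$ is the only extension of $g$ in $H_d$.

Let $(\alpha,\beta)$ be a proper scheme without side information.
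For a proper subset $R$ of the $k+d-1$ positions, let $E_R$ be the event that $\beta$ returns $f_{a,T}$ when it is given the examples of $g$ at the positions in $R$.
Whenever $\alpha$ omits an example of $g$, one of these events occurs.

Suppose first that $R$ omits the $i$th row point.
Condition on $\pi$ and on all entries of $T$ except $T(i,\pi)$.
None of the block points of $g$ depends on column $\pi$, so the input of $\beta$ is now fixed.
The remaining entry is uniform in $[L]$, and hence $\Pr(E_R)\le1/L$.

Suppose next that $R$ contains all the row points and omits exactly $j\ge1$ block points.
Condition on $T$ and on the blocks at the positions in $R$.
Again the input of $\beta$ is fixed.
By symmetry, the hole is uniform among the $jb+1$ elements that these blocks do not cover.
Hence $\Pr(E_R)\le1/(jb+1)\le 2/((j+1)b)$.

We have $\sum_{j=1}^k\binom kj/(j+1)<2^{k+1}/(k+1)$.
Using also $2^{k+2}\le d\,2^d$ and $k\ge d$, we obtain
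\[
\sum_R\Pr(E_R)\le\frac{2^{k+d}}L+\frac{2^{k+2}}{(k+1)b}
<\varepsilon+\frac{d\,2^d}{(d+1)b}=1.
\]
Thus for some $T$ and $\pi$ none of the events $E_R$ occurs, and $\alpha$ keeps every example of $g$.
\end{proof}

\begin{remark}
A few bits of side information would help considerably on these samples.
The $d-1$ row points, together with $\log|A|=d+O(\log d)$ bits naming the hole, determine $f_{a,T}$.
The next construction has no such shortcut.
\end{remark}

\section{Lower bound for $N_{d,n}$}\label{sec:N}

Here the functions correspond to points of an evenly distributed set in $\R^d$, and a hard sample describes a box that contains just one of these points.
A corner of the box gives a consistent hypothesis, but not one from the family.
To locate the point itself one also needs the proportions of the box, and a single facet says almost nothing about the width in its direction.
The point set we use is a net of the kind introduced by Faure \cite{Fa} in discrepancy theory.

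Fix $d\ge2$ and $n\ge1$, put $m=2dn$, and choose a prime $q$ with $4d\le q\le8d$.
We identify $\mathbb F_q$ with $\{0,\dots,q-1\}$ and order the set $W=\mathbb F_q^m$ of \emph{words} lexicographically.
For a polynomial $c\in\mathbb F_q[t]$ of degree less than $m$ and for $i\in[d]$, write
\[
c(t)=\sum_{h=0}^{m-1}c_{i,h}(t-i)^h,\qquad w_i(c)=(c_{i,0},\dots,c_{i,m-1})\in W.
\]
The family $N_{d,n}$ has domain $[d]\times W$ and consists of the $q^m$ functions $f_c$ defined by
\[
f_c(i,w)=1\quad\Longleftrightarrow\quad w\le w_i(c).
\]

Knowing the first $u$ letters of $w_i(c)$ is the same as knowing $c$ modulo $(t-i)^u$.
So the Chinese remainder theorem gives the following property.
\begin{itemize}
\item[$(*)$] Let $u_1,\dots,u_d$ be nonnegative integers with sum $m$.
If we prescribe the first $u_i$ letters of $w_i(c)$ for every $i\in[d]$, then exactly one polynomial $c$ has these prefixes.
\end{itemize}
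In particular, each of the maps $c\mapsto w_i(c)$ is a bijection.

\begin{prop}\label{prop:easy}
$\vc(N_{d,n})=\ucs(N_{d,n})=d$ and $\pcs(N_{d,n})\le2d-1$.
\end{prop}
\begin{proof}
We refer to $i$ as the \emph{direction} of the point $(i,w)$.
Two points of the same direction are not shattered.
By $(*)$, the first letters of the words $w_i(c)$ can be chosen freely, so the $d$ points $(i,(1,0,\dots,0))$ are shattered.
Thus the VC-dimension is $d$.

For an unlabeled scheme, keep in each direction the largest word labeled $1$, if there is one.
Decode $(i,w)$ as $1$ exactly when a word $w'\ge w$ was kept in direction $i$.
This gives $\ucs(N_{d,n})\le d$, and $\ucs\ge\vc$ holds for every family \cite{KW}.

For a proper scheme, keep in addition the smallest word labeled $0$ in each direction $i\ge2$, if there is one.
Among the functions $f_{c'}$ that extend the kept examples, return the one with the smallest $w_1(c')$.
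If the sample came from $f_c$, then $w_1(c')\le w_1(c)$, so $f_{c'}$ is also correct on the $0$'s of the first direction.
\end{proof}

\begin{thm}\label{thm:N}
Let $1\le j\le d-1$.
If $N_{d,n}$ has a proper scheme of size at most $2d-1-j$ with $s$ bits of side information, then
\[
s\ge j\log n-2d\log(8d)-1.
\]
\end{thm}
\begin{proof}
A \emph{shape} is an integer vector $u=(u_1,\dots,u_d)$ with sum $m$ such that $n<u_i\le2n$ for all $i<d$.
There are $n^{d-1}$ shapes, and every shape has $n\le u_i\le m-1$ for all $i\in[d]$.

Choose a shape $u$ and a polynomial $c$ uniformly and independently.
Let $p_i$ be the prefix of $w_i(c)$ of length $u_i$.
Define words
\[
a_i=(p_i,\,0,\,*,\dots,*),\qquad b_i=(p_i,\,q-1,\,*,\dots,*),
\]
where each \emph{tail} $*,\dots,*$ consists of $m-u_i-1$ new independent uniform letters.
Call the outcome \emph{good} if for every $i$ the letter of $w_i(c)$ following $p_i$ is neither $0$ nor $q-1$.
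Each of these $d$ letters is uniform, so the outcome is good with probability at least $1-2d/q\ge1/2$.

Label the points $(i,a_i)$ by $1$ and the points $(i,b_i)$ by $0$.
In a good outcome $a_i<w_i(c)<b_i$, so these $2d$ examples form a sample extended by $f_c$.
Every word between $a_i$ and $b_i$ starts with $p_i$.
By $(*)$, the sample has no other extension in the family.

Let $(\alpha,\beta)$ be a scheme as in the theorem.
Fix a value $\sigma$ of the side information and a set $R$ of at most $2d-1-j$ of the $2d$ positions.
We call the examples at these positions the \emph{message}.
Let $E$ be the event that the outcome is good and $\beta$ returns $f_c$ from the message and $\sigma$.
We claim that
\begin{equation}\label{eq:E}
\Pr(E)\le(2dq)^d\,n^{-j}.
\end{equation}

Suppose first that $R$ has no position in some direction $i$.
Condition on $u$, on the prefixes $p_l$ with $l\ne i$, and on the tails.
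This fixes the message, while by $(*)$ the polynomial $c$ remains uniform among $q^{u_i}\ge q^n$ possibilities.
Since $q^n\ge e^n\ge n^d/d!\ge n^j/d^d$, we get \eqref{eq:E}.

Suppose now that $R$ meets every direction.
Let $K$ be the set of directions in which it has both positions, and let $J=[d]\setminus K$.
As $|R|=d+|K|$, we have $|K|\le d-1-j$.
Fix values for $u_i$, $i\in K$, which can be done in at most $m^{|K|}$ ways.
In a direction $i\in K$ the message consists of one prefix and two tails, and in a direction $i\in J$ it consists of one word.
So the number of messages compatible with the fixed values is at most
\begin{equation}\label{eq:count}
q^{m|J|}\prod_{i\in K}q^{u_i+2(m-u_i-1)}.
\end{equation}

Consider one such message.
If it occurs together with $E$, then $c$ is determined, because $f_c$ is the output of $\beta$.
The whole shape is determined as well.
Indeed, in a good outcome $u_i$ is the length of the longest common prefix of $w_i(c)$ with either of $a_i$ and $b_i$.
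Finally, the message determines the tails of its words.
Hence the probability that this message occurs together with $E$ and the fixed values $u_i$, $i\in K$, is at most
\begin{equation}\label{eq:prob}
n^{-(d-1)}\,q^{-m}\prod_{i\in J}q^{-(m-u_i-1)}\prod_{i\in K}q^{-2(m-u_i-1)}.
\end{equation}
The numbers $u_i$ with $i\in J$ depend on the message, but their sum $m-\sum_{i\in K}u_i$ does not.
So \eqref{eq:prob} is the same for all messages, and the product of \eqref{eq:count} and \eqref{eq:prob} equals $q^{|J|}n^{-(d-1)}$.
Summing over the values $u_i$, $i\in K$, gives
\[
\Pr(E)\le(2dn)^{d-1-j}\,q^{d}\,n^{-(d-1)}\le(2dq)^d\,n^{-j},
\]
which proves \eqref{eq:E}.

Since the scheme is proper, every good outcome belongs to the event $E$ of some pair $(R,\sigma)$.
There are at most $4^d2^s$ such pairs, so
\[
\frac12\le2^s(8dq)^d\,n^{-j}\le2^s(8d)^{2d}\,n^{-j}.
\]
Taking logarithms finishes the proof.
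\end{proof}

The case $j=1$, together with Proposition~\ref{prop:easy}, gives the following.

\begin{cor}\label{cor:N}
Let $d\ge2$, $s\ge0$ and $n>2^{s+1}(8d)^{2d}$.
Then
\[
\vc(N_{d,n})=\ucs(N_{d,n})=d\qquad\text{and}\qquad\pcs_s(N_{d,n})=2d-1.
\]
\end{cor}

\section{Upper bounds for hyperplanes}\label{sec:upper}

We now show that hyperplanes in arbitrary directions cannot improve Corollary~\ref{cor:N}.

\begin{defi}
A family $\F$ with domain $B$ is \emph{realizable in $\R^d$} if there are points $p_f\in\R^d$ for $f\in\F$ and affine functions $\ell_x:\R^d\to\R$ for $x\in B$ such that $\ell_x(p_f)>0$ when $f(x)=1$, and $\ell_x(p_f)<0$ when $f(x)=0$.
\end{defi}

Such a family has VC-dimension at most $d$, since $d+1$ hyperplanes cut $\R^d$ into fewer than $2^{d+1}$ regions.
It has a scheme of size at most $d$ by the embedding method of Ben-David and Litman \cite{BL}, but that scheme may return a region containing none of the points $p_f$.
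The family $N_{d,n}$ is realizable in $\R^d$.
To see this, read words as integers written in base $q$, represent $f_c$ by $(w_1(c),\dots,w_d(c))$, and take $\ell_{(i,w)}(y)=y_i-w+\frac12$.

The following scheme uses the vertical decomposition of an arrangement, whose prisms are known to be defined by at most $2d$ hyperplanes; see \cite{EHKS}.
Minimizing the first coordinate saves one of them.

\begin{thm}\label{thm:upper}
If $\F$ is realizable in $\R^d$, then $\pcs_s(\F)\le2d-1$ for $s=(2d-1)\log(2d)$.
\end{thm}
\begin{proof}
Let $f|_S$ be the sample and put $p=p_f$.
For $x\in S$ and $r=d,\dots,1$ we define an affine function $\ell_x^r$ that depends only on $y_1,\dots,y_r$ and is nonnegative at $p$.
We start with $\ell_x^d=\ell_x$ if $f(x)=1$, and $\ell_x^d=-\ell_x$ otherwise.

At step $r$, call $x$ \emph{lower}, \emph{upper} or \emph{neutral} according as the coefficient of $y_r$ in $\ell_x^r$ is positive, negative or zero.
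In the first two cases, the inequality $\ell_x^r\ge0$ reads $y_r\ge\varphi_x$ or $y_r\le\varphi_x$, respectively, for an affine function $\varphi_x$ of $y_1,\dots,y_{r-1}$.
Let $a_r$ be a lower point maximizing $\varphi_x(p)$, and let $b_r$ be an upper point minimizing $\varphi_x(p)$.
If there is no lower or no upper point, we omit $a_r$ or $b_r$ from everything below.
For $r\ge2$ put
\[
\ell_x^{r-1}=
\begin{cases}
\varphi_{a_r}-\varphi_x&\text{if $x$ is lower,}\\
\varphi_x-\varphi_{b_r}&\text{if $x$ is upper,}\\
\ell_x^r&\text{if $x$ is neutral.}
\end{cases}
\]
These functions are nonnegative at $p$, and at every point of $\R^d$ we have
\begin{equation}\label{eq:lift}
\ell_{a_r}^r\ge0,\quad\ell_{b_r}^r\ge0,\quad\ell_x^{r-1}\ge0\qquad\Longrightarrow\qquad\ell_x^r\ge0.
\end{equation}

We keep the examples at $a_d,b_d,\dots,a_2,b_2,a_1$.
For each of these $2d-1$ roles, the side information says which kept example plays it, in a fixed order of $B$, or that none does.
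This takes at most $(2d)^{2d-1}$ values.

The function $\ell_x^r$ is determined by the examples at $x$ and at $a_d,b_d,\dots,a_{r+1},b_{r+1}$.
So the decoder knows the inequalities $\ell_{a_r}^r\ge0$ for $r\ge1$ and $\ell_{b_r}^r\ge0$ for $r\ge2$.
Among the functions $f'\in\F$ for which $p_{f'}$ satisfies them, it returns one that minimizes the first coordinate of $p_{f'}$.
Note that $f$ is a candidate.

We have $\ell_x^1(p_{f'})\ge0$ for every $x\in S$.
For lower $x$ this follows from the choice of $a_1$.
For upper $x$ it holds because the first coordinate of $p_{f'}$ is at most that of $p$.
For neutral $x$ the function $\ell_x^1$ is a nonnegative constant.
Applying \eqref{eq:lift} for $r=2,\dots,d$ gives $\ell_x^d(p_{f'})\ge0$ for every $x\in S$.
As $\ell_x(p_{f'})\ne0$, this means that $f'$ extends the sample.
\end{proof}

Together with Corollary~\ref{cor:N}, this determines the number of examples exactly.

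\begin{cor}
Let $d\ge2$.
The least $k$ such that all families realizable in $\R^d$ have proper schemes of size at most $k$, with side information bounded in terms of $d$ alone, is $k=2d-1$.
\end{cor}

The amount of side information in Theorem~\ref{thm:N} is also essentially optimal.

\begin{prop}\label{prop:trade}
For $1\le j\le d-1$, the family $N_{d,n}$ has a proper scheme of size at most $2d-1-j$ with $j\log(2dn+1)+d\log(16d)$ bits of side information.
\end{prop}
\begin{proof}
Read words as integers.
A sample of $f_c$ says precisely that $w_i(c)\in I_i=[a_i,b_i)$ for every $i$.
Here $a_i$ is the largest word labeled $1$ in direction $i$, or $0$ if there is none, and $b_i$ is the smallest word labeled $0$, or $q^m$ if there is none.

A \emph{cell of depth $u$} is the set of words with a given prefix of length $u$.
Let $v_i\in\{0,\dots,m\}$ be the least depth of a cell contained in $I_i$.
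For $u\ge1$, any $2q-1$ consecutive cells of depth $u$ cover a cell of depth $u-1$.
Hence $I_i$ meets at most $2q$ cells of depth $u$ whenever $u\le v_i$.
Define
\[
u_i=\min\Bigl(v_i,\;m-\sum_{l>i}u_l\Bigr)\quad(i=d,\dots,2),\qquad u_1=m-\sum_{l>1}u_l.
\]
These numbers are nonnegative, sum to $m$, and depend only on $v_2,\dots,v_d$.

We choose a cell of depth $u_i$ in each direction.
If $u_1\le v_1$, then $u_i\le v_i$ for all $i$, and we choose the cell containing $w_i(c)$.
If $u_1>v_1$, then $u_1>0$, so $u_i=v_i$ for all $i\ge2$, and we choose the first cell of depth $u_i$ contained in $I_i$.
In both cases the polynomial that these cells determine by $(*)$ gives an extension of the sample.
Moreover, the $i$th chosen cell is one of the first $2q$ cells of depth $u_i$, counted from the one containing $a_i$.

We keep the examples at $a_1,\dots,a_d$ and at $b_{j+2},\dots,b_d$, as far as they exist.
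The decoder can then compute $v_{j+2},\dots,v_d$.
The side information consists of $v_2,\dots,v_{j+1}$ and the positions of the chosen cells.
It takes at most $(m+1)^j(2q)^d$ values.
\end{proof}

Since $\log\log|N_{d,n}|=\log n+O(\log d)$, the least amount of side information that allows $2d-1-j$ examples is
\[
j\log\log|N_{d,n}|\pm O(d\log d)\qquad(1\le j\le d-1).
\]

\section{Further results}

We record two consequences of the constructions.
The definitions above make sense for infinite domains if samples are required to be finite.
In that setting a single family defeats every finite amount of side information.

\begin{prop}
For every $d\ge2$ there is a countable family $\F$ with $\vc(\F)=\ucs(\F)=d$ and $\pcs_s(\F)=2d-1$ for all finite $s$.
\end{prop}
\begin{proof}
View $N_{d,n}$ as a set of points in $\{0,\dots,q^{2dn}-1\}^d$.
Translate these sets along the diagonal of $\mathbb N^d$ so that their ranges of coordinates are disjoint, and let $P$ be their union.
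Let $\F$ consist of the functions $f_p$, $p\in P$, on $[d]\times\mathbb N$, where $f_p(i,w)=1$ exactly when $w\le p_i$.
The proof of Proposition~\ref{prop:easy} applies to $\F$.
The translates of the samples used for Theorem~\ref{thm:N} bound every coordinate from both sides within the $n$th range, so they still have unique extensions in $\F$.
Thus a proper scheme of size at most $2d-2$ would need $s\ge\log n-2d\log(8d)-1$ for every $n$.
\end{proof}

The lower bounds also hold when only positive examples have to be compressed, as in the monotone compression schemes of Ben-David et al.\ \cite{BHMSY}.

\begin{prop}
There are families of VC-dimension $d$ for which the lower bounds of Theorems~\ref{thm:H} and~\ref{thm:N} hold even for proper schemes that only handle constant $1$ samples.
\end{prop}
\begin{proof}
Add a twin $\bar x$ for each point $x$ of the domain, and extend every function by $f(\bar x)=1-f(x)$.
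A shattered set cannot contain both twins, and exchanging a point for its twin preserves shattering.
So the VC-dimension is unchanged.
Replacing each example $(x,0)$ by $(\bar x,1)$ turns a scheme for the constant $1$ samples of the new family into a scheme for all samples of the old one.
\end{proof}

Several natural questions remain.

\subsubsection*{Summary of main open questions}

\begin{itemize}
\item Is $\pcs(\F)/\vc(\F)$ bounded for finite families? Is $\pcs(\F)$ at least bounded by a polynomial in $\vc(\F)$?
\item Does every finite family of VC-dimension $d\ge1$ have a proper scheme of size $2d-1$, with side information depending only on $d$?
\item Can the constructions of $H_d$ and $N_{d,n}$ be combined to give a factor larger than $2$ in the limit?
\item Is there a family with $\lcs(\F)>\vc(\F)$?
\end{itemize}

\end{document}
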